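\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}^2}}
\newcommand{\tX}{\widetilde X}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Irreducible 4-manifolds with $\pi_1=\Z_2$: a short proof]
{A short proof of the geography theorem for irreducible 4-manifolds with order two fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arabadji and Morgan proved that, with at most seven exceptions, a closed smoothable $4$--manifold with fundamental group $\Z_2$, odd indefinite intersection form, and $2e\geq 3|\sigma|$ has an irreducible smooth structure. We give a short proof. All of the examples come from doubling a symplectic manifold along one type of surface, in some cases followed by a fiber sum with an elliptic surface. The proof has three cases and no sporadic points. It uses no Luttinger surgery, no mapping class group relations, and no earlier geography results.
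\end{abstract}
\maketitle

\section{Introduction}

A smooth $4$--manifold is \emph{irreducible} if each of its connected sum decompositions has a homotopy $4$--sphere as a summand. The irreducible geography problem asks which topological $4$--manifolds have such a smooth structure. We study it for the closed, oriented, smoothable $4$--manifold $R_{m,n}$ with fundamental group $\Z_2$, odd intersection form, $b_2^+=m$ and $b_2^-=n$. An irreducible smooth manifold homeomorphic to $R_{m,n}$ is called an \emph{irreducible copy} of it.

Torres \cite{Torres} constructed many irreducible copies with $m$ odd, and Stipsicz and Szab\'o \cite{SS1,SS2} constructed examples with $m$ even. Baykur, Stipsicz and Szab\'o \cite{BSS1} treated the lines $|m-n|\leq 1$, apart from the points $m=n\leq 7$. Arabadji and Morgan \cite{AM} then filled the rest of the region where $c_1^2=2e+3\sigma$ is non-negative for both orientations. Their proof adapts the simply--connected geography of \cite{ABBKP}, uses lantern substitutions when $c_1^2$ is small, treats a few dozen remaining points with the manifolds of \cite{AP,BayKor,Gompf}, and quotes \cite{BSS1} for $|\sigma|\leq 1$. We prove the whole result directly, including those three lines.

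\begin{theorem}\label{thm:main}
Let $m$ and $n$ be positive integers with $n\leq 5m+4$ and $m\leq 5n+4$. Unless $m=n\leq 5$, the manifold $R_{m,n}$ has an irreducible smooth structure.
\end{theorem}

This contains \cite[Theorem 1]{AM}, which excludes $m=n\leq 7$. We claim no priority for the two extra points. Baykur \cite{Baykur} has recently treated the signature zero geography for finite cyclic groups, by a longer $\pi_1$ computation that yields much smaller examples.

\subsubsection*{Summary of techniques}
We start with a symplectic manifold $Y$ of signature zero, containing a square zero torus $T$ and a surface $F$ that meets $T$ once. We join $F$ to several tori near $T$, and blow up until the resulting surface $\Sigma$ has square zero. The double along $\Sigma$ carries a free involution, and we pass to the quotient. Up to orientation, three choices of $Y$ suffice.
\begin{center}
\begin{tabular}{ll}
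Range & $Y$\\ \hline
$m<n\leq 3m+2$ & a torus bundle over a torus, after knot surgeries\\
$3m+3\leq n\leq 5m+4$ & $T^2\times S^2$\\
$m=n\geq 6$ & the first choice, summed with a genus two surface bundle
\end{tabular}
\end{center}
We never need to know the fundamental group of the complement of $\Sigma$ in the first and third ranges: one commutator, carried across the double, kills everything. In the second range the group is abelian. There we also sum the double with an elliptic surface along a torus that covers a Klein bottle. This moves $(m,n)$ by any multiple of $(1,5)$, so the parity of $m$ plays no role.

Many of the ingredients are borrowed. The equivariant double is from \cite{SS2,BSS1}. Braided tori are from \cite{FSbraid}, and blowing up one of their intersection points to reach odd signature is from \cite{AP}. Carrying a commutator across a fiber sum is the mechanism of \cite{BK,AP,SS2}, and using the fiber and the section of one bundle in both roles goes back to \cite{Akhmedov}. The closest earlier constructions are the definite manifolds of \cite{SS2,BSS2}, which are essentially the cases $m=0$ of Section~\ref{sec:negative}. The paper \cite{BSS2} also does surgery on an invariant rim torus, although there the involution preserves the orientation of the torus. Free involutions on elliptic surfaces are used in \cite{SS1}, and surgery on a real fiber in \cite{Finashin}. Finally, \cite{Baykur} also uses the diagonal of a product of genus two surfaces to cancel a self-intersection $+2$ without blowing up. What we add is the uniform family with its local $\pi_1$ computation, the elliptic sum over a Klein bottle, and the use of the diagonal as a part of $F$.

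\subsubsection*{Outline of paper}
Section~\ref{sec:background} states the general theorems that we quote and recalls the double. Section~\ref{sec:prelim} builds $\Sigma$ and contains the main $\pi_1$ computation. Sections~\ref{sec:negative} and \ref{sec:zero} treat $m<n$ and $m=n$, and Section~\ref{sec:conclusion} assembles the proof.

\section{Background}\label{sec:background}

All $4$--manifolds are connected and oriented, and symplectic ones are closed. \emph{Minimal} means containing no smoothly embedded sphere of square $-1$.

\subsection{Recognizing irreducible copies of $R_{m,n}$}

Hambleton and Kreck \cite[Theorem C]{HK} showed that a closed $4$--manifold $X$ with a given finite cyclic fundamental group is determined up to homeomorphism by its intersection form, its Kirby--Siebenmann invariant, and whether $X$ and its universal cover $\tX$ are spin. Suppose that $\pi_1(X)=\Z_2$. Since $H_2(\Z_2;\Z)=0$, every class in $H_2(X;\Z)$ is spherical and lifts to $\tX$. So the form of $X$ is odd exactly when $\tX$ is non-spin. Odd indefinite unimodular forms are diagonal, and hence $R_{m,n}$ is unique for $m,n>0$.

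\begin{theorem}[Hamilton--Kotschick \cite{HamKot}]\label{thm:HamKot}
A minimal symplectic $4$--manifold with residually finite fundamental group is irreducible.
\end{theorem}

\begin{proposition}\label{prop:recognize}
Let $\tX$ be a simply--connected, non-spin, minimal symplectic $4$--manifold, and let $X$ be its quotient by a smooth, free, orientation--preserving involution. If $e(X)=2+m+n$ and $\sigma(X)=m-n$ with $m,n>0$, then $X$ is an irreducible copy of $R_{m,n}$.
\end{proposition}

\begin{proof}
The homeomorphism type is given by the discussion above. If $X=X_1\#X_2$, then one summand, say $X_2$, is simply--connected, and $\tX=(\tX_1\#X_2)\#X_2$. By Theorem~\ref{thm:HamKot}, either $X_2$ or $\tX_1\#X_2$ is a homotopy sphere. In both cases $X_2$ is one.
\end{proof}

The involution is not required to respect the symplectic form in any way.

\subsection{Symplectic sums}

We use the following facts from \cite[Sections 1 and 2]{Gompf}.
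\begin{enumerate}[(1)]
\item The sum of two symplectic $4$--manifolds along square zero symplectic surfaces of equal genus is symplectic, for any framings and any orientation--preserving identification of the surfaces. Suppose that each surface is crossed once, transversely and positively, by another symplectic surface. If the gluing matches the crossing points, these two join to form a symplectic surface in the sum.
\item A positive transverse double point of a symplectic surface can be symplectically resolved or blown up.
\item An oriented Lagrangian torus that is non-zero in real homology becomes symplectic, with its given orientation, after an arbitrarily small perturbation of the form.
\end{enumerate}

\begin{theorem}[Usher \cite{Usher}]\label{thm:Usher}
Let $M$ be a symplectic sum of $M_1$ and $M_2$ along a surface $\Sigma$ of positive genus. If neither $M_i\setminus\Sigma$ contains a sphere of square $-1$, and neither $M_i$ is an $S^2$--bundle over $\Sigma$, then $M$ is minimal.
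\end{theorem}

Here we have used that smooth and symplectic minimality agree \cite{Li}. Each of our summands will be aspherical or have $e>0$, so the second hypothesis will always hold.

\subsection{The $\Z_2$--construction}\label{sec:double}

We follow \cite[Section 2.2]{BSS1}. Let $\Sigma$ be a square zero symplectic surface of genus $g\geq 1$ in $(Z,\omega)$, and let $Z^\circ$ be its exterior. Choose a framing $\partial Z^\circ=\Sigma\times S^1$ and an orientation--reversing involution $r$ of $\Sigma$. The \emph{double} $\tX$ is made of two copies of $Z^\circ$, glued by $(p,\theta)\mapsto(rp,\theta+\pi)$. Exchanging the copies is a free orientation--preserving involution $\tau$. On the neck $\Sigma\times S^1\times[-1,1]$ it is
\begin{equation}\label{eq:neck}
\tau(p,\theta,h)=(rp,\theta+\pi,-h).
\end{equation}
The double is the symplectic sum of $(Z,\omega)$ and $(Z,-\omega)$. After an isotopy, its form on the neck is the product of an area form on $\Sigma$ and one on the annulus. In particular $\gamma\times S^1\times\{0\}$ is Lagrangian for every simple closed curve $\gamma\subset\Sigma$. The quotient $X=\tX/\tau$ has
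\begin{equation}\label{eq:quotient}
e(X)=e(Z)+2g-2,\qquad \sigma(X)=\sigma(Z).
\end{equation}

Let $\iota,\iota'\colon\pi_1(Z^\circ)\to\pi_1(\tX)$ be induced by the two inclusions, with base points over a fixed point of $r$. Their images generate $\pi_1(\tX)$, and they have the same kernel because $\tau$ exchanges them. We use one letter for a loop in $\Sigma$ and for its push-off. The meridian $\mu$ commutes with all push-offs, and
\begin{equation}\label{eq:glue}
\iota'(x)=\iota(rx)\quad\text{for } x\in\pi_1(\Sigma).
\end{equation}

We specify $r$ one handle at a time, where a \emph{handle} is an embedded one-holed torus.

\begin{lemma}\label{lem:mirror}
Take $g$ disjoint handles in $\Sigma$ and group some of them in pairs. For each pair, choose an isomorphism between the first homology groups that reverses the intersection form. For each other handle, choose an involution of its first homology with determinant $-1$. Then some orientation--reversing involution $r$ of $\Sigma$ induces these maps and is linear on the unpaired handles. Given one arc outside the handles that joins the members of a pair, we may arrange that $r$ reflects it about a given interior point.
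\end{lemma}

\begin{proof}
Reflect $S^2$ in its equator. Attach two mirror-image handles for each pair, and join the distinguished pair by an invariant arc. For each unpaired handle, form an equivariant connected sum on the equator with $\R^2/\Z^2$, carrying the given linear involution. Identify the handles and the arc of this model with those of $\Sigma$, using that diffeomorphisms of a handle realize all of $SL_2(\Z)$. What remains of each surface is connected and planar, so the identification extends.
\end{proof}

\section{Preliminary constructions and computations}\label{sec:prelim}

\subsection{Building blocks}

Write $T=\R^2/\Z^2$, and let $D\subset\mathbb C$ be a small disk about $0$.

\begin{definition}
A \emph{block} is a symplectic $4$--manifold $Y$ with a symplectic torus $T$, a product neighborhood $U=T\times D$ of it, and a closed connected symplectic surface $F$ such that $F\cap U=\{0\}\times D$ and $F\cdot T=+1$.
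\end{definition}

We sum two blocks along their tori using the product framings, so that the surfaces $F$ join up. A parallel copy of $T$ makes the result a block again. The numbers $e(Y)$, $\sigma(Y)$, $g(F)$ and $F^2$ are additive.

Let $s,t$ be the standard generators of the free group $\pi_1(T\setminus\{0\})$. A product of two Dehn twists gives an area--preserving diffeomorphism $\psi$ of $T$, equal to the identity near $0$, with
\begin{equation}\label{eq:psi}
\psi(s)=st,\qquad \psi(t)=tst.
\end{equation}
It follows at once that
\begin{equation}\label{eq:kill}
\text{any homomorphism $\rho$ on $\langle s,t\rangle$ with $\rho\circ\psi=\rho$ is trivial.}
\end{equation}
Let $W$ be the product of $S^1$ with the mapping torus of $\psi$. This is a torus bundle over a torus, with $e=\sigma=0$, and the point $0$ traces out a section of square zero. The area forms of the base and the fiber add up to a symplectic form. We make $W$ into a block in two ways:
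\[
A\colon\ (T,F)=(\text{fiber},\text{section}),\qquad
B\colon\ (T,F)=(\text{section},\text{fiber}).
\]
In $B$ the product neighborhood comes from a disk on which $\psi$ is the identity. Summing with $B$ is knot surgery \cite{FSknots} with the figure-eight knot.

For $j\geq0$, let $Y_j$ be the sum of $A$ with $j$ copies of $B$, attached along distinct fibers of $A$. Its torus $T$ is another fiber of $A$. We have
\[
e(Y_j)=\sigma(Y_j)=0,\qquad g(F)=j+1,\qquad F^2=0.
\]
The manifold $Y_j$ is aspherical, since it is glued from aspherical surface bundles along $\pi_1$--injective $3$--tori.

\subsection{The surface $\Sigma$}\label{sec:surface}

Let $Y$ be a block with $\sigma(Y)=0$. Choose $q\geq1$ and $\delta\in\{0,1\}$ so that $\ell=F^2+2q-2\delta$ is non-negative. We place disjoint symplectic tori $T_1,\dots,T_q$ in $U$, close to $T$. All of them are parallel copies of $T$, except that for $\delta=1$ we take
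\[
T_1=\{(x,y,z)\in T\times D : z^2=\varepsilon^2e^{2\pi i y}\},
\]
which is symplectic for small $\varepsilon$ and meets $F$ twice.

For each $i$, resolve one point of $F\cap T_i$. If $\delta=1$, blow up the remaining point of $F\cap T_1$. This produces a connected symplectic surface of square $F^2+2(q+\delta)-4\delta=\ell$. Now blow up $\ell$ points of $\{0\}\times D$ near its boundary. We obtain a square zero symplectic surface $\Sigma$ of genus $g(F)+q$ in
\[
Z=Y\#\,d\,\CPbar,\qquad d=\ell+\delta=F^2+2q-\delta.
\]
Each exceptional class $E_i$ satisfies $1\leq E_i\cdot\Sigma\leq 1+\delta$.

The torus $T_i$ contributes a handle $P_i\subset\Sigma$ with a symplectic homology basis $a_i,b_i$. Under projection to $T$,
\begin{equation}\label{eq:project}
a_i\mapsto s\ \ (i\geq 1),\qquad b_1\mapsto(1+\delta)t,\qquad b_i\mapsto t\ \ (i\geq2).
\end{equation}

Let $\tX$ be a double of $Z$ along $\Sigma$. By \eqref{eq:quotient}, its quotient has $e=2+m+n$ and $\sigma=m-n$, where
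\begin{equation}\label{eq:mn}
m=\tfrac12e(Y)+g(F)+q-2,\qquad n=m+d.
\end{equation}

\begin{lemma}\label{lem:odd}
If $\ell>0$, then $Z^\circ$ contains a torus of square $-1$. If $d>0$, then $\tX$ is non-spin.
\end{lemma}

\begin{proof}
Take the copy of $T$ through one of the last $\ell$ blow-up points. Its proper transform has square $-1$ and misses $\Sigma$. If $d>0$ and $\ell=0$, then $d=1$ and $\sigma(\tX)=-2$.
\end{proof}

\subsection{The fundamental group of the double}\label{sec:pi1}

Let $U^\circ$ be the part of $Z^\circ$ that comes from $U$. Fix $w\in\partial D$, and regard $s,t$ as loops in $(T\setminus\{0\})\times\{w\}$. The meridian of $\Sigma$ is then $\mu=[s,t]^{\pm1}$.

\begin{lemma}\label{lem:local}
The group $\pi_1(U^\circ)$ is generated by $s$ and $t$. The kernel of its projection to $\pi_1(T)$ is the cyclic group generated by $\mu$.
\end{lemma}

\begin{proof}
The complement of $F\cup T_1\cup\dots\cup T_q$ in $U$ fibers over $T\setminus\{0\}$. The fiber is a disk with $q+\delta$ punctures, and $w$ gives a section. So its fundamental group is generated by $s$, $t$ and the fiber subgroup. The latter is normal, and is generated by loops $\mu_i$ around the punctures. The bundle is a product near $0$. Hence $\mu$ commutes with the fiber subgroup, and $\mu,\mu_i$ are the two meridians at the $i$th double point.

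Resolving or blowing up that point adds the relation $\mu_i=\mu^{\pm1}$. Blowing up a smooth point adds the relation $\mu=1$. None of these operations adds a generator. So the fiber subgroup maps onto $\langle\mu\rangle\subset\pi_1(U^\circ)$, which is therefore normal, with quotient $\langle s,t\mid[s,t]\rangle$.
\end{proof}

Now let $Y$ be either $Y_j$, or the sum of $Y_j$ with one more block along a further fiber of $A$. In both cases $U$ is a neighborhood of a fiber of $A$. Choose a handle $P_0\subset\Sigma$ in the section of $A$, away from $U$ and from the attached blocks. Choose a basis $u,v$ of $H_1(P_0)$ along which the monodromy of $A$ is the identity and $\psi$, respectively.

Join $P_0$ to $P_1$ by an arc $\lambda\subset\Sigma$ that crosses $\partial U$ once, at the base point $(0,w)$. Frame $\Sigma$ so that the framing is constant along $P_0$ and the part of $\lambda$ outside $U$. This is possible because $H^1(\Sigma)\to H^1(P_0)$ is onto. Call $r$ \emph{admissible} if it reflects $\lambda$ about the base point, exchanges $P_0$ with $P_1$, and sends $a_1,b_1$ to $\pm u,v$. By Lemma~\ref{lem:mirror}, admissible involutions exist, and we may prescribe them freely on the other handles.

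\begin{proposition}\label{prop:collapse}
If $r$ is admissible, then $\iota$ factors through $\pi_1(Y)$ and kills every loop in the part of $Y$ that comes from $Y_j$.
\end{proposition}

\begin{proof}
Represent $a_1,b_1$ by loops $a,b$ in $P_1$, based along $\lambda$. The monodromy along a loop in $P_0$ depends only on its homology class, so we may take $u=ra$ and $v=rb$. Over $P_0$ and the part of $\lambda$ outside $U$, the surface $\Sigma$ is just the section of $A$. So the following relations hold in $\pi_1(Z^\circ)$:
\begin{equation}\label{eq:relations}
[u,s]=[u,t]=1,\qquad vsv^{-1}=st,\qquad vtv^{-1}=tst.
\end{equation}
By Lemma~\ref{lem:local} and \eqref{eq:project}, $b$ is a word in $s$ and $t$, and $a=s\mu^i$ for some $i$. In particular $[u,b]=1$. Applying $\iota'$ and using \eqref{eq:glue} gives
\[
\iota([a,v])=\iota'([u,b])=1.
\]
Since $v$ commutes with $\mu$, it follows that $\iota(v)$ commutes with $\iota(s)$. The last two relations in \eqref{eq:relations} now give $\iota(t)=1$ and then $\iota(s)=1$. Thus $\iota$ kills $\mu$, $a$ and $b$, and so does $\iota'$. Therefore $\iota(u)=\iota'(a)=1$ and $\iota(v)=\iota'(b)=1$.

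As $\iota$ kills $\mu$, it factors through $\pi_1(Z)=\pi_1(Y)$. There it kills $u$, $v$, and the fundamental group of each fiber of $A$. The piece of $Y$ that comes from a copy of $B$ has group $\pi_1(T\setminus\{0\})\rtimes\Z^2$. Here $\Z^2$ is carried by a fiber of $A$, and one of its generators acts by $\psi$. So $\iota$ kills this group, by \eqref{eq:kill}.

The group of the piece that comes from $A$ is generated by a fiber, by $u$ and $v$, and by the meridians of the removed fibers. All but at most one of these meridians lie in copies of $B$. The last is a product of conjugates of the others and of $[u,v]$, or their inverses. So $\iota$ kills this group too, and the claim follows from the Seifert--Van Kampen theorem.
\end{proof}

\section{Irreducible copies of $R_{m,n}$ when $m<n$}\label{sec:negative}

Throughout this section $m\geq 1$.

\subsection{The range $m<n\leq 3m+2$}\label{sec:first}

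Put
\[
d=n-m,\qquad q=\lceil d/2\rceil,\qquad \delta=2q-d,\qquad j=m+1-q.
\]
Then $q\geq1$ and $j\geq0$. Apply Section~\ref{sec:surface} to $Y_j$, and form the double $\tX$ with an admissible involution. By \eqref{eq:mn} the quotient has the invariants of $R_{m,n}$. The double is simply--connected by Proposition~\ref{prop:collapse}, and non-spin by Lemma~\ref{lem:odd}.

Since $Y_j$ is aspherical, a sphere of square $-1$ in $Z$ represents some $\pm E_i$, and so it meets $\Sigma$. Also $e(Z)=d>0$. Hence $\tX$ is minimal by Theorem~\ref{thm:Usher}. By Proposition~\ref{prop:recognize}, its quotient is an irreducible copy of $R_{m,n}$.

\subsection{The range $3m+3\leq n\leq 5m+4$}\label{sec:second}

We first put an involution on the elliptic surface $E(k)$. Recall that $e(E(k))=12k$ and $\sigma(E(k))=-8k$, and that the complement of a regular fiber is simply--connected. The canonical class is a multiple of the fiber, so every surface in this complement has even square \cite[Chapter 3]{GS}.

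\begin{lemma}\label{lem:real}
For $k\geq1$, the surface $E(k)$ has a free orientation--preserving involution that is given on a neighborhood $S^1\times S^1\times D$ of a regular fiber by
\begin{equation}\label{eq:model}
(y,\theta,z)\mapsto(-y,\theta+\pi,\bar z).
\end{equation}
\end{lemma}

\begin{proof}
The double cover of $\CP^1\times\CP^1$ branched along a smooth curve $f=0$ of bidegree $(4,2k)$ is $E(k)$, fibered by the second projection \cite[Section 7.3]{GS}. Choose $f$ with real coefficients and positive at all real points. This is a non-empty open condition on real polynomials, so it is compatible with smoothness. Write the cover as $\zeta^2+f=0$. Complex conjugation then preserves orientation and has no fixed points.

Conjugation preserves the regular fiber over a generic real point, and acts on it freely, reversing orientation. Such an involution of a torus is the deck transformation over a Klein bottle, so it is conjugate to $(y,\theta)\mapsto(-y,\theta+\pi)$. An equivariant trivialization over a small disk in the base gives \eqref{eq:model}.
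\end{proof}

Let $c=5m+4-n$, so that $0\leq c\leq 2m+1$, and put
\[
q=\lfloor c/2\rfloor+2,\qquad \delta=c-2\lfloor c/2\rfloor,\qquad k=m-\lfloor c/2\rfloor.
\]
Then $q\geq2$ and $k\geq0$. If $k=0$, then $q=m+2\geq3$. Apply Section~\ref{sec:surface} to $Y=T\times S^2$ with $F=\{0\}\times S^2$. The surface $\Sigma$ has genus $q$, and $\ell\geq2$. Using Lemma~\ref{lem:mirror}, choose $r$ to preserve each handle and to act by
\[
(a_1,b_1)\mapsto(a_1,\,a_1-b_1),\qquad
(a_2,b_2)\mapsto(a_2,\,-b_2),\qquad
(a_i,b_i)\mapsto(a_i+b_i,\,-b_i)\ \ (i\geq3).
\]
Call the resulting double $\tX_0$.

\underline{Minimality.} The spherical classes of $Z$ are spanned by $F$ and the $E_i$. Those of square $-1$ have the form $xF\pm E_i$ with $x\in\Z$. Since $F\cdot\Sigma=q+\delta$ and $1\leq E_i\cdot\Sigma<q+\delta$, each of them pairs non-trivially with $\Sigma$. As $e(Z)>0$, Theorem~\ref{thm:Usher} shows that $\tX_0$ is minimal.

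\underline{The fundamental group.} Some exceptional sphere meets $\Sigma$ once, so $\mu=1$ and $\pi_1(Z^\circ)=\Z s\oplus\Z t$. The map \eqref{eq:project} from $H_1(\Sigma)$ to this group is onto. If $N$ is its kernel, the Seifert--Van Kampen theorem gives
\[
\pi_1(\tX_0)=H_1(\Sigma)/(N+rN).
\]
The class $b_1-(1+\delta)b_2$ lies in $N$, and its image under $r$ projects to $s$. So $\pi_1(\tX_0)$ is generated by $t$, that is, by $b_2$. If $q\geq3$, then $a_3-a_2$ lies in $N$, and its image under $r$ projects to $t$. In that case $\tX_0$ is simply--connected.

\underline{The elliptic sum.} If $k=0$, put $\tX=\tX_0$. Suppose that $k\geq1$. On $P_2$ the involution $r$ is $(x,y)\mapsto(x,-y)$. The curve $\gamma=\{x=1/2\}$ is invariant and represents $b_2$. By \eqref{eq:neck}, the Lagrangian torus $\Lambda=\gamma\times S^1\times\{0\}$ has a neighborhood on which $\tau$ takes the form \eqref{eq:model}, with $z=x-\tfrac12+ih$.

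The class $a_1-a_2$ lies in $N$ and is fixed by $r$, so it bounds in both halves of $\tX_0$. The resulting $2$--cycle meets $\Lambda$ algebraically once, because $(a_1-a_2)\cdot b_2=-1$. We can therefore perturb the form to make $\Lambda$ symplectic.

Identify the neighborhoods of $\Lambda$ and of the fiber in Lemma~\ref{lem:real} with the model \eqref{eq:model}. We may do this respecting the orientations of the tori and of their normal disks, because reversing $y$ and conjugating $z$ both commute with \eqref{eq:model}. Glue the two exteriors by $(y,\theta,z)\mapsto(y,\theta,\bar z)$, and call the result $\tX$. The gluing map is equivariant, so $\tX$ has a free orientation--preserving involution.

Now $\tX$ is a symplectic sum of $\tX_0$ and $E(k)$, and it is minimal by Theorem~\ref{thm:Usher}. The exterior of the fiber is simply--connected, so $\pi_1(\tX)$ is the quotient of $\pi_1(\tX_0)$ by the image of $\pi_1(\Lambda)$. This image contains $b_2$, so $\tX$ is simply--connected.

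For every $k$, the torus of square $-1$ from Lemma~\ref{lem:odd} survives in $\tX$, which is therefore non-spin. The elliptic sum adds $(6k,-4k)$ to the invariants $(e,\sigma)$ of the quotient. By \eqref{eq:mn}, the quotient of $\tX$ has
\[
b_2^+=q-2+k=m,\qquad b_2^--b_2^+=2q-\delta+4k=4m+4-c=n-m.
\]
It is an irreducible copy of $R_{m,n}$ by Proposition~\ref{prop:recognize}.

\section{Irreducible copies of $R_{m,m}$}\label{sec:zero}

When $q=1$ and $\delta=0$, the construction of $\Sigma$ uses $F^2+2$ blow-ups. So we look for a signature zero block with $F^2=-2$.

\subsection{A block with $F^2=-2$}

Let $G=G_1\cup G_2$ be a closed genus two surface, cut into two handles. Take curves $\alpha_1,\beta\subset G_1$ that meet once, a non-separating curve $\alpha_2\subset G_2$, and a curve $\alpha_3$ such that $\alpha_1,\alpha_2,\alpha_3$ bound a pair of pants. Define two area--preserving diffeomorphisms of $G$:
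\begin{itemize}
\item $\phi_1$ is the identity on $G_1$ and is $\psi$ on $G_2$;
\item $\phi_2$ is the product of the Dehn twists about $\alpha_1$ and $\alpha_3$.
\end{itemize}
For $i=1,2$, cut $G\times G$ along $\alpha_i\times G$ and reglue by $\phi_i$ on the second factor. The result is a $G$--bundle $C$ over $G$, and the product symplectic form descends to it. It is aspherical, with $e(C)=4$, and $\sigma(C)=0$ by Novikov additivity.

Since $\phi_i$ is the identity near $\alpha_i$, a neighborhood of the diagonal is unaffected. The diagonal thus gives a symplectic section $\Delta\subset C$ of genus two and square $-2$. The subset $G_1\times G_1$ is also unaffected. It contains the Lagrangian torus $T=\alpha_1\times\beta$, which has square zero and meets $\Delta$ transversely in one point. Orient $T$ so that this intersection is positive, and perturb the form to make $T$ symplectic. Then $C$ is a block with $F=\Delta$.

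\begin{lemma}\label{lem:C}
The group $\pi_1(C)$ is normally generated by the images of $\pi_1(T)$ and $\pi_1(\Delta)$. The manifold $C\setminus(T\cup\Delta)$ is non-spin.
\end{lemma}

\begin{proof}
In $\pi_1(G_1)\times\pi_1(G_1)$, the torus kills $(\alpha_1,1)$ and $(1,\beta)$, and the diagonal kills $(\alpha_1,\alpha_1)$ and $(\beta,\beta)$. So all of $\pi_1(G_1\times G_1)$ dies in the quotient. The loop $(\beta,1)$ acts on the subgroup $\pi_1(G_2)$ of the fiber group by $\psi^{\pm1}$, so that subgroup dies by \eqref{eq:kill}. The whole fiber group is now dead. As $\Delta$ is a section, the first claim follows.

Suppose that $C$ is spin. Then its fiber has a spin structure invariant under $\phi_1$ and $\phi_2$. By \cite{Johnson}, this gives an invariant function $Q\colon H_1(G;\Z_2)\to\Z_2$ with
\[
Q(x+y)=Q(x)+Q(y)+x\cdot y.
\]
By \eqref{eq:psi}, $\phi_1$ cyclically permutes the three non-zero classes of $H_1(G_2;\Z_2)$. This forces $Q=1$ on each of them, so $Q(\alpha_2)=1$. But $\phi_2(\beta)=\beta+\alpha_1+\alpha_3=\beta+\alpha_2$ modulo $2$, which forces $Q(\alpha_2)=0$.

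So $C$ is non-spin, and some $x\in H_2(C;\Z_2)$ has $x\cdot x=1$. The classes $T$ and $\Delta$ have even square, and $T\cdot\Delta=1$. Adding multiples of them to $x$, we arrange that $x\cdot T=x\cdot\Delta=0$ without changing $x\cdot x$. Then $x$ comes from $C\setminus(T\cup\Delta)$.
\end{proof}

\subsection{The line $m=n\geq6$}

Put $j=m-4\geq2$, and let $Y$ be the sum of $Y_j$ and $C$. Then $e(Y)=4$, $\sigma(Y)=0$, $g(F)=j+3$ and $F^2=-2$. Apply Section~\ref{sec:surface} with $q=1$ and $\delta=0$. There are no blow-ups, so $Z=Y$. By \eqref{eq:mn}, the quotient of the double has the invariants of $R_{m,m}$.

The surface $\Sigma$ has two handles from $\Delta$, and one from each of the $j\geq 2$ copies of $B$. Choose an admissible $r$ that pairs each handle of $\Delta$ with a handle from a copy of $B$, and let $\tX$ be the double.

By Proposition~\ref{prop:collapse}, $\iota$ factors through $\pi_1(Y)$ and kills the part that comes from $Y_j$. That part contains the boundary of the exterior of $T$ in $C$. So $\iota$ factors through the quotient of $\pi_1(C)$ by the normal closure of $\pi_1(T)$. The handles of $\Delta$ are glued to handles in copies of $B$ in the other half of $\tX$, and $\iota'$ kills those. Hence $\iota$ kills $\pi_1(\Delta)$ as well. By Lemma~\ref{lem:C}, $\iota$ is trivial and $\tX$ is simply--connected.

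The exterior of $T\cup\Delta$ in $C$ embeds in $\tX$, so $\tX$ is non-spin by the same lemma. Finally, $Y_j$ and $C$ are aspherical, so $Y$ is minimal by Theorem~\ref{thm:Usher}. Since $e(Y)>0$, that theorem applies again to show that $\tX$ is minimal. By Proposition~\ref{prop:recognize}, its quotient is an irreducible copy of $R_{m,m}$.

\section{Conclusion}\label{sec:conclusion}

Reversing orientation exchanges $R_{m,n}$ with $R_{n,m}$ and preserves irreducibility, so we may assume that $m\leq n\leq 5m+4$. Section~\ref{sec:first} covers $m<n\leq 3m+2$, Section~\ref{sec:second} covers $3m+3\leq n\leq 5m+4$, and Section~\ref{sec:zero} covers $m=n\geq6$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
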